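# Four binomial counts: a short proof of the Boulin–Bücher recovery theorem for tail factor models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulin and Bücher gave finite-sample guarantees for recovering the number of factors, the pure variables and the loading matrix of a max-linear stable tail dependence function from ranks. We give a short, self-contained proof for the same estimator under the same assumptions. The main observation is that the rank-based tail correlation always lies between the smallest and the largest of four rescaled binomial counts with a common mean. The rest is one rounding rule and one subtraction of a mean. The proof also gives a wider range of admissible thresholds and a smaller error bound.

## 1. The theorem

### The model

Write $[d]=\{1,\dots,d\}$ and assume $d\ge2$; the case $d=1$ is trivial. Let $X=(X_1,\dots,X_d)$ have continuous marginal distribution functions $F_j$, so that each $U_j=F_j(X_j)$ is uniform on $[0,1]$. Assume that for all $x\in[0,\infty)^d$,

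$$
\lim_{m\to\infty} m\,\mathbb P\big(U_j>1-x_j/m\text{ for some }j\big)=\sum_{a=1}^K\max_{j\in[d]}A_{ja}x_j. \tag{1}
$$

Here $A$ is a nonnegative $d\times K$ matrix with row sums $1$, and both $K$ and $A$ are unknown. Put

$$
S_j=\{a:A_{ja}>0\},\qquad I_a=\{j:S_j=\{a\}\},\qquad s=\max_j|S_j|.
$$

We make the *pure variable assumption*: every $I_a$ is nonempty. The elements of $I=\bigcup_a I_a$ are called pure. Let $\eta$ be the smallest positive entry of $A$.

For $0<p\le1$, let

$$
\chi_p(j,\ell)=p^{-1}\,\mathbb P(U_j>1-p,\ U_\ell>1-p).
$$

The *tail correlation* is $\chi(j,\ell)=\lim_{m\to\infty}\chi_{1/m}(j,\ell)$. By inclusion–exclusion, (1) and the row sums,

$$
\chi(j,\ell)=2-\sum_a\max(A_{ja},A_{\ell a})=\sum_a\min(A_{ja},A_{\ell a}). \tag{2}
$$

### The estimator

We observe $n$ independent copies $(X_{i1},\dots,X_{id})$, $i\in[n]$, of $X$, and fix $k\in[n]$. Let $T_j\subseteq[n]$ index the $k$ largest observations in coordinate $j$, with ties broken arbitrarily. The empirical tail correlation and the maximal bias are

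$$
\hat\chi(j,\ell)=\frac{|T_j\cap T_\ell|}{k},\qquad
\beta=\max_{j\ne\ell}|\chi_{k/n}(j,\ell)-\chi(j,\ell)|.
$$

Given thresholds $\kappa$ and $\bar\kappa$, Boulin and Bücher [BB] construct $\hat A$ in four steps. Steps 1–2 are their PureVar algorithm, and Steps 3–4 complete their HTSP algorithm.

1. Join distinct $j,\ell\in[d]$ when $\hat\chi(j,\ell)\le\kappa$. Choose a clique $\{j_1,\dots,j_{\hat K}\}$ of maximum size.
2. Put $\hat I_a=\{j:\hat\chi(j,j_a)\ge1-\kappa\}$ and $\hat I=\bigcup_a\hat I_a$. For $j\in\hat I_a$, let the row $\hat A_{j\cdot}$ be the $a$th unit vector.
3. For $j\notin\hat I$, let $w_{ja}$ be the average of $\hat\chi(j,\ell)$ over $\ell\in\hat I_a$. Put $\hat S_j=\{a:w_{ja}>\bar\kappa\}$.
4. For $j\notin\hat I$, let $\hat A_{j\cdot}$ vanish outside $\hat S_j$. On $\hat S_j$, let it be the Euclidean projection of $(w_{ja})_{a\in\hat S_j}$ onto the probability simplex.

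### The known result

For $\delta\in(0,1)$, put

$$
\kappa_0=\beta+\frac{\sqrt2+\sqrt{16\ln(d/\delta)}+\sqrt{16\ln(4d/\delta)}}{\sqrt k}+\frac{6+4\ln(d/\delta)+8\ln(4d/\delta)}{3k}.
$$

**Theorem A** ([BB, Theorems 3.2 and 3.4]). *Let $\kappa,\bar\kappa\in[\kappa_0,\eta/2)$. With probability at least $1-\delta$, for every choice of maximum clique, $\hat K=K$ and, after a relabelling of the factors:*

- *(i) $\hat I_a=I_a$ for every $a$, and hence $\hat I=I$.*
- *(ii) $\hat A_{ja}>0$ if and only if $A_{ja}>0$. Hence $s$ and the column supports of $A$ (the "extremal directions") are recovered exactly.*
- *(iii) $\max_j\|\hat A_{j\cdot}-A_{j\cdot}\|_2\le2\sqrt s\,\bar\kappa$.*

In [BB], $\eta$ is the minimum of $\min(A_{ja},1-A_{ja})$ over the entries outside $\{0,1\}$. This equals our $\eta$, because $1-A_{ja}$ is the sum of the other entries of row $j$. If all entries are $0$ or $1$, our value $\eta=1$ imposes only $\kappa,\bar\kappa<1/2$, which their algorithms require anyway.

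### The result proved here

**Theorem 1.** *Let $\delta\in(0,1)$ and*

$$
\varepsilon=\beta+\sqrt{\frac{8\ln(4d^2/\delta)}{k}}.
$$

*With probability at least $1-\delta$, simultaneously for all $\kappa,\bar\kappa\in[\varepsilon,\eta-\varepsilon)$ and all choices of maximum clique, $\hat K=K$ and, after a relabelling of the factors, (i) and (ii) hold and*

$$
\max_j\|\hat A_{j\cdot}-A_{j\cdot}\|_2\le\sqrt s\,\varepsilon .
$$

Theorem 1 contains Theorem A. Indeed, $8\ln(4d^2/\delta)\le16\ln(4d/\delta)$, so $\varepsilon\le\kappa_0$. If $\kappa,\bar\kappa\in[\kappa_0,\eta/2)$, then $\varepsilon<\eta/2<\eta-\varepsilon$. So both thresholds lie in $[\varepsilon,\eta-\varepsilon)$, and $\sqrt s\,\varepsilon\le\sqrt s\,\bar\kappa$.

## 2. Earlier work and what is new

The pure-variable approach of [BB] follows Bing, Bunea, Ning and Wegkamp [BBNW]. Gissibl, Klüppelberg and Otto [GKO] used maximum cliques of the graph of vanishing tail correlations to find the initial nodes of recursive max-linear models. Boulin [B] proved formula (2) and identifiability for the pure-variable model, and analysed an estimator based on block maxima. The sequel [BB2] allows dependent factors and uses a different estimator. To my knowledge, the only previous proof of Theorem A is the one in [BB].

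Concentration bounds for rank-based tail statistics were obtained by Goix, Sabourin and Clémençon [GSC] using Vapnik–Chervonenkis theory, and by Engelke and Volgushev [EV] using Talagrand's inequality. These bounds contain unspecified universal constants, so they do not give the explicit threshold $\kappa_0$. Finite-sample linearizations under smoothness assumptions appear in [BCEV].

The contribution of this paper is a simpler proof, which also yields the sharper Theorem 1. It differs from the proof in [BB] in three places.

**Concentration.** The proof of [BB, Proposition B.1] separates a known-margins error from the errors caused by ranking. It bounds the former by McDiarmid's variance-sensitive martingale inequality and a separate expectation estimate. It bounds the latter through empirical quantiles and Bernstein's inequality. The deterministic Lemma 2 below removes this decomposition, and one binomial Chernoff bound then suffices.

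**Pure variables.** The five intermediate claims in [BB] are replaced by the observation that thresholding recovers the population graph and the sets $I_a$ exactly. The same rounding rule then recovers the row supports.

**Projection.** In [BB], the error is split between detected and missed coordinates and is controlled through the sorting formula for simplex projection. Support recovery comes last. We recover the support first, after which the projection only subtracts the mean error.

We keep two ideas from [BB]: counting disjoint row supports, and the fact that empirical and true exceedance sets are nested. No result from the cited papers is used in the proof.

## 3. Proof of Theorem 1

### 3.1. Four counts

Call two sets *nested* if one contains the other.

**Lemma 2.** *Let $T,T',E,E'$ be finite sets with $|T|=|T'|=k$. Suppose that $E,T$ are nested and that $E',T'$ are nested. Then $|T\cap T'|$ lies between the smallest and the largest of*

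$$
|E\cap E'|,\qquad k-|E\setminus E'|,\qquad k-|E'\setminus E|,\qquad 2k-|E\cup E'|. \tag{3}
$$

*Proof.* Regard the four expressions as functions of $(E,E')$. At $(T,T')$ they all equal $|T\cap T'|$. Each is monotone under inclusion in each argument, with directions $(+,+)$, $(-,+)$, $(+,-)$ and $(-,-)$, respectively.

In passing from $(T,T')$ to $(E,E')$, each set either grows $(+)$ or shrinks $(-)$. The expression whose directions match these two moves does not decrease. The expression with the opposite directions does not increase. ∎

**Lemma 3.** *For $j\ne\ell$ and $t>0$,*

$$
\mathbb P\big(|\hat\chi(j,\ell)-\chi_{k/n}(j,\ell)|>t\big)\le8e^{-kt^2/8}.
$$

*Proof.* Put $c=\chi_{k/n}(j,\ell)$. Both $c$ and $\hat\chi(j,\ell)$ lie in $[0,1]$, so we may assume $t\le1$.

Let $E_j=\{i:F_j(X_{ij})>1-k/n\}$. When the observations are listed by decreasing rank in coordinate $j$, both $E_j$ and $T_j$ are initial segments. Hence they are nested, and the same holds for $E_\ell$ and $T_\ell$.

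The four counts

$$
|E_j\cap E_\ell|,\qquad |E_j\setminus E_\ell|,\qquad |E_\ell\setminus E_j|,\qquad |E_j\cup E_\ell|
$$

are binomial, with means $kc$, $k-kc$, $k-kc$ and $2k-kc$. Thus, for $(E,E')=(E_j,E_\ell)$, every expression in (3) has mean $kc$. By Lemma 2, if $|\hat\chi(j,\ell)-c|>t$, then one of the four counts differs from its mean by more than $kt$.

It remains to apply Chernoff's bound. If $N$ is binomial with mean $\mu\le2k$ and $|\lambda|\le1$, then

$$
\mathbb E\,e^{\lambda(N-\mu)}\le\exp\{\mu(e^\lambda-1-\lambda)\}\le e^{2k\lambda^2}.
$$

Markov's inequality with $\lambda=\pm t/4$ gives $\mathbb P(|N-\mu|>kt)\le2e^{-kt^2/8}$. Sum this over the four counts. ∎

Take $t=\sqrt{8\ln(4d^2/\delta)/k}$ and a union bound over the $\binom d2$ pairs. Since $\hat\chi(j,j)=\chi(j,j)=1$, with probability at least $1-\delta$ we have

$$
|\hat\chi(j,\ell)-\chi(j,\ell)|\le t+\beta=\varepsilon\qquad\text{for all }j,\ell. \tag{4}
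$$

### 3.2. Rounding

The rest is deterministic. Assume (4) and let $\kappa,\bar\kappa\in[\varepsilon,\eta-\varepsilon)$. In particular, $2\varepsilon<\eta$.

Any sum $x$ of entries of $A$ is either $0$ or at least $\eta$. So for such an $x$, for $|y-x|\le\varepsilon$ and for $\theta\in\{\kappa,\bar\kappa\}$,

$$
y\le\theta\iff x=0. \tag{5}
$$

Also, (2) gives

$$
\chi(j,\ell)=A_{ja}\qquad\text{for all }j\in[d],\ \ell\in I_a. \tag{6}
$$

We now follow the four steps of the estimator.

**Step 1.** By (2), $\chi(j,\ell)$ is a sum of entries of $A$, and it vanishes exactly when $S_j\cap S_\ell=\emptyset$. By (5), the cliques are therefore the sets of rows with pairwise disjoint supports.

The supports are nonempty subsets of $[K]$. So a clique has at most $K$ members, with equality exactly when its supports are $\{1\},\dots,\{K\}$. The pure variable assumption provides such a clique. Hence $\hat K=K$, and after relabelling, $j_a\in I_a$ for all $a$.

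**Step 2.** By (6), $1-\chi(j,j_a)=\sum_{b\ne a}A_{jb}$, which vanishes exactly when $j\in I_a$. Applying (5) with $y=1-\hat\chi(j,j_a)$ gives $\hat I_a=I_a$. In particular, the pure rows are estimated without error.

**Step 3.** Fix $j\notin I$. Averaging (4) over $\ell\in I_a$ and using (6) gives $|w_{ja}-A_{ja}|\le\varepsilon$ for every $a$. By (5), $\hat S_j=S_j$.

**Step 4.** For $a\in S_j$, put $z_a=w_{ja}-A_{ja}$, and let $\bar z$ be the mean of these numbers. Since $\sum_{a\in S_j}A_{ja}=1$, the orthogonal projection of $(w_{ja})_{a\in S_j}$ onto the hyperplane of vectors with sum $1$ has coordinates

$$
w_{ja}-\bar z=A_{ja}+z_a-\bar z\ \ge\ \eta-2\varepsilon\ >\ 0.
$$

This point lies in the simplex, which is a subset of the hyperplane. It is therefore also the projection onto the simplex. Thus $\hat A_{j\cdot}$ has support exactly $S_j$, and

$$
\|\hat A_{j\cdot}-A_{j\cdot}\|_2^2=\sum_{a\in S_j}(z_a-\bar z)^2\le\sum_{a\in S_j}z_a^2\le s\,\varepsilon^2 .
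$$

This proves Theorem 1, and with it Theorem A. ∎

## 4. The other recovery results of [BB]

### Consistency in high dimensions

Suppose that for each $n$ we have a sample of size $n$ from a model as in Section 1, all on one probability space. Every quantity below except $\rho_0$ may depend on $n$.

**Corollary 4.** *Assume that $\ln d=o(n)$, that $\liminf_n\eta>0$, and that*

$$
|\chi_p(j,\ell)-\chi(j,\ell)|\le Mp^r\qquad(0<p<1,\ j\ne\ell),
$$

*where $r\ge\rho_0>0$. Put $\Lambda=\ln(4dn^2)$ and $q=(\Lambda/n)^{r/(2r+1)}$. Run the estimator with*

$$
k=\big\lfloor c_1\Lambda^{1/(2r+1)}n^{2r/(2r+1)}\big\rfloor,\qquad\kappa=\bar\kappa=c_2q,
$$

*where $c_1,c_2$ are bounded away from $0$ and $\infty$, and $c_2\ge Mc_1^r+6c_1^{-1/2}$. (As throughout, the estimator requires $k\le n$.) Then almost surely, for all large $n$, $\hat K=K$ and, after relabelling, (i) and (ii) hold and*

$$
\max_j\|\hat A_{j\cdot}-A_{j\cdot}\|_2\le c_2\sqrt s\,q=O\Big(\sqrt s\,\Big(\frac{\ln(nd)}{n}\Big)^{r/(2r+1)}\Big).
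$$

This contains [BB, Theorem 3.6], which requires $c_2\ge Mc_1^r+9c_1^{-1/2}+5c_1^{-1}$.

*Proof.* Since $\Lambda/n\to0$ and $r\ge\rho_0$, we have $q\to0$. Also $k=\lfloor c_1\Lambda/q^2\rfloor$. So for large $n$,

$$
k\ge\frac{c_1\Lambda}{2q^2}\qquad\text{and}\qquad\kappa<\eta/2 .
$$

The bias assumption extends to $p=1$ by continuity, and gives $\beta\le M(k/n)^r\le Mc_1^rq$. Take $\delta=n^{-2}$. Since $\ln(4d^2n^2)\le2\Lambda$,

$$
\varepsilon\le Mc_1^rq+\sqrt{16\Lambda/k}\le\big(Mc_1^r+\sqrt{32/c_1}\big)q\le\kappa<\eta/2.
$$

Thus $\kappa\in[\varepsilon,\eta-\varepsilon)$, and Theorem 1 applies for all large $n$ with failure probability at most $n^{-2}$. The Borel–Cantelli lemma and the bound $\Lambda\le3\ln(nd)$ finish the proof. ∎

### Identifiability

Apply Section 3.2 with $\hat\chi=\chi$ and $\varepsilon=\kappa=\bar\kappa=0$. The four steps then return $K$ and $A$, up to column order, from $\chi$ alone. This proves [BB, Proposition 2.9].

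### A weaker signal condition for PureVar

Remark 3.3 of [BB] notes that, for Steps 1–2, $\eta$ may be replaced by a possibly larger number $\tilde\eta$. This number is the minimum, over non-pure rows, of the second-largest entry of the row. Our argument covers this case as well.

Assume (4) and let $\kappa\in[\varepsilon,\tilde\eta-\varepsilon)$. Adjacent rows satisfy $\chi(j,\ell)\le\kappa+\varepsilon<\tilde\eta$, so by (2) their sets $\{a:A_{ja}\ge\tilde\eta\}$ are disjoint. These sets are nonempty, and they are singletons exactly for the pure rows. Pure variables of distinct factors are still adjacent, so the count in Step 1 applies to these sets. Step 2 is unchanged, because $1-A_{ja}$ is always $0$ or at least $\tilde\eta$.
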